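# OPTIMAL PROTECTION OF TWO-STATE VECTORS

Claude

*Autonomous unpublished manuscript*

The two-state vector of a single quantum system can be observed if it is protected by a pre- and post-selected device, but the post-selection rarely succeeds. We determine the exact exponent of the largest probability $p$ that any device can achieve, for every measurement strength $L$ and accuracy $\epsilon$. The optimum is reached by a plane rotor. For the known large-spin device, $\ln(1/p)$ grows at least as $L^2/\epsilon$. For the rotor it grows linearly with $L$, and only as $\ln(1/\epsilon)/\ln\ln(1/\epsilon)$ with the accuracy. We also protect every generalized two-state vector without coupling to the external system with which it is correlated, a task that was conjectured to be impossible. In the limit of high accuracy this protection is optimal too. The correlations with the external system, by contrast, cannot be protected without coupling to it.

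## INTRODUCTION

Protective measurements$^{1,2}$ give expectation values on a single system. Aharonov and Vaidman$^{3,4}$ extended them to pre- and post-selected systems. They coupled the system to a large pre- and post-selected spin, whose complex weak value produces a non-Hermitian effective Hamiltonian. Adiabatic measurements under such Hamiltonians were analyzed further in Ref. 5. The obstacle to the method is the very small probability of the post-selection.$^6$ A related procedure, with repeated post-selections, has given an anomalous weak value in a single photon detection.$^7$ As far as we know, the best probability allowed by quantum theory has not been determined.

Reference 3 noted two further limitations. Its protective interaction is in general nonlocal, and it does not apply to generalized two-state vectors,$^8$ which describe a system correlated with an external one. Its authors conjectured that these cannot be protected unless the device is also coupled to the external system.

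This leaves three questions. How probable can a successful protection be? Can a generalized two-state vector be protected by acting on the system alone? Can the interaction be local? We answer them here.

Several of our tools come from elsewhere. A post-selected superposition of evolutions can imitate an evolution outside the superposed range, as in the time-translation machine of Aharonov, Anandan, Popescu and Vaidman.$^9$ The exponential cost of such superoscillations, and their optimization, have been studied for functions of one variable.$^{10-12}$ Truncated Bessel expansions, and the rate $\ln(1/\epsilon)/\ln\ln(1/\epsilon)$, are familiar from the query complexity of Hamiltonian simulation.$^{13,14}$ There are also algorithms that build a given non-Hermitian evolution out of unitary ones, and bounds on their success probability.$^{15,16}$ Our problem differs in that one device must serve all measurements, including noncommuting ones, without access to the pointers.

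The next section defines the accuracy of a protection and states the results. We then construct the rotor and prove its optimality. The last two sections before the conclusions treat generalized two-state vectors.

## ACCURACY AND PROBABILITY OF A PROTECTIVE MEASUREMENT

Let a system $S$ of finite dimension $d$, possibly together with an isolated external system $E$, be pre-selected at time $0$ in $|\Psi_1\rangle$ and post-selected at time $T$ in $\langle\Psi_2|$. The states are normalized and not orthogonal, the free Hamiltonians vanish, and $\hbar=1$. The two-state vector of $S$ is represented by the operator

$$
W=\frac{{\rm Tr}_E\,|\Psi_1\rangle\langle\Psi_2|}{\langle\Psi_2|\Psi_1\rangle},\qquad A_w={\rm Tr}(WA). \tag{1}
$$

We call it *ordinary* if $E$ is absent and *generalized* otherwise. Since ${\rm Tr}\,W=1$, the trace norm defines a number $\eta\ge0$ by

$$
\cosh\eta=\|W\|_1 . \tag{2}
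$$

For an ordinary two-state vector, $\cosh\eta=1/|\langle\Psi_2|\Psi_1\rangle|$. We assume $\eta>0$, which means that $W$ is not a density matrix.

The measuring interaction is

$$
V(t)=\sum_j g_j(t)P_jA_j,\qquad \int_0^T\|V(t)\|\,dt\le L . \tag{3}
$$

As in Ref. 3, the pointer momenta $P_j$ are bounded and conserved, so we may treat them as numbers. A pointer with resolution of order $1/L$ requires strength $L$. We also assume $\|V\|\le\kappa$ and $T\|\dot V\|\le\kappa$, for some fixed $\kappa\ge L/T$. None of our bounds on probabilities depends on $\kappa$. Put $X=\int_0^TV\,dt$. An ideal measurement multiplies the wave function $\phi(P)$ of the pointers by $e^{-iX_w}$, that is, it shifts them by the weak values.

A *protective device* is any pre- and post-selected quantum system that interacts with $S$, but not with $E$ or the pointers. Its size and its time-dependent Hamiltonian are arbitrary, and impulsive interactions are allowed. It may depend on $W$, $L$, $\kappa$ and $\epsilon$, but not on $V$.

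Let $F[V]$ be the amplitude for all the post-selections to succeed. Let $F_{B,t}[V]$ be the same amplitude with an operator $B$ applied to $S$ at time $t$. We say that the device *protects $W$ with accuracy* $\epsilon$, where $0<\epsilon<1$, if

$$
\left|\frac{F_{B,t}[V]}{F[0]}-B_w\,e^{-iX_w}\right|\le\epsilon\|B\| \tag{4}
$$

for all allowed $V$, all $B$, and all $0<t<T$. For $B=1$ this says that the pointers move correctly. For general $B$ it says that the system keeps the two-state vector $W$ while they move.

The *probability of the protection* is $p=|F[0]|^2$, and $p_{\max}$ is its supremum over all devices obeying (4). If the pointers have zero mean momenta, convexity of the exponential gives $\|e^{-iX_w}\phi\|\ge1$. Then $\epsilon$ bounds the relative error of their final state. The whole experiment succeeds with probability $p\,\|e^{-iX_w}\phi\|^2$, within factors $(1\pm\epsilon)^2$, and only $p$ depends on the device.

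Mixed preparations and incomplete post-selections give no advantage. After purification they make $F$ a vector, and projecting it on the direction of $F[0]$ preserves both $p$ and the norm version of (4).

Consider the example of Ref. 3, a spin-1/2 particle described by $\langle\uparrow_y|\,|\uparrow_x\rangle$. Here $\cosh\eta=\sqrt2$, which is also the weak value of $\sigma_\xi=(\sigma_x+\sigma_y)/\sqrt2$. The device is a spin $N$ described by $\langle S_y{=}N|\,|S_x{=}N\rangle$, with a coupling proportional to ${\bf S}\cdot\boldsymbol\sigma$. In the limit of strong protection, particle and device stay in the symmetric multiplet of $n=2N+1$ spins 1/2. On this multiplet $\sigma_\xi$ acts as the average over the $n$ spins. For $V=P\sigma_\xi/T$ we therefore get

$$
\frac{F[V]}{F[0]}=\Big(\cos\frac Pn-i\sqrt2\,\sin\frac Pn\Big)^n,\qquad p=2^{-n}. \tag{5}
$$

The modulus of this ratio is at least $1+\frac n2\sin^2(P/n)$. By (4) it cannot exceed $1+\epsilon$ for $|P|\le L$. This forces $L<\pi n/2$, and then $\sin(L/n)\ge 2L/\pi n$ gives

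$$
\ln\frac1p\ \ge\ \frac{2\ln2}{\pi^2}\,\frac{L^2}{\epsilon}. \tag{6}
$$

To state the optimum, define $\nu>L\cosh\eta$ by

$$
\Lambda(\nu)=\ln\frac1\epsilon,\qquad \Lambda(x)=x\Big({\rm arccosh}\frac xL-\eta\Big)-\sqrt{x^2-L^2}. \tag{7}
$$

The root exists and is unique, since $\Lambda(L\cosh\eta)<0$ and $\Lambda'(x)={\rm arccosh}(x/L)-\eta$. Our main result is the following.

*For every ordinary two-state vector, every $L>0$ and every $0<\epsilon<1$,*

$$
2\eta\nu-C\ln(2+\nu)\ \le\ \ln\frac1{p_{\max}}\ \le\ 2\eta\nu+C, \tag{8}
$$

*where $C$ depends only on $\eta$.*

Write $\nu=L\cosh\beta$ and $s=\tanh\eta$. Then (7) reads

$$
\beta-\eta=\tanh\beta+\frac1\nu\ln\frac1\epsilon\ >\ s . \tag{9}
$$

For fixed $\epsilon$ and $L\to\infty$, Eqs. (8) and (9) give

$$
\ln\frac1{p_{\max}}\sim 2\eta L\cosh\beta_0,\qquad \beta_0-\tanh\beta_0=\eta . \tag{10}
$$

In the spin example this is about $5.6\,L$. For fixed $L$ we have $\Lambda(x)=x\ln x+O(x)$, so as $\epsilon\to0$,

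$$
\ln\frac1{p_{\max}}\sim 2\,{\rm arccosh}\|W\|_1\ \frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)} . \tag{11}
$$

Our second result concerns generalized two-state vectors.

*Every generalized two-state vector can be protected by a device coupled to $S$ alone. The upper bound in (8) remains valid, with $C$ depending also on $|\langle\Psi_2|\Psi_1\rangle|$, and (11) holds unchanged.*

## PROTECTION OF A TWO-STATE VECTOR BY A ROTOR

We begin with the spin example. Couple the particle to a rotor with angle $\varphi$ through

$$
H=-\frac\lambda2\,(\sigma_\xi\cos\varphi-\sigma_z\sin\varphi). \tag{12}
$$

Each real $\varphi$ gives a usual protective magnetic field. At the imaginary angle $\varphi=-i\eta$, the bracket becomes $\sigma_x+\sigma_y+i\sigma_z$, and (12) is the effective Hamiltonian of Ref. 3. The post-selection of the rotor will carry out this analytic continuation.

Now take any ordinary two-state vector. As in Ref. 3, we work in the plane of the two states. Choose the phases so that $\langle\Psi_2|\Psi_1\rangle=1/\cosh\eta$. The vectors $|\Psi_1\rangle\pm|\Psi_2\rangle$ are then orthogonal. Denoting their normalizations by $(|u\rangle\pm|v\rangle)/\sqrt2$, we have

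$$
|\Psi_1\rangle=\frac{e^{\eta/2}|u\rangle+e^{-\eta/2}|v\rangle}{\sqrt{2\cosh\eta}},\qquad
|\Psi_2\rangle=\frac{e^{-\eta/2}|u\rangle+e^{\eta/2}|v\rangle}{\sqrt{2\cosh\eta}} . \tag{13}
$$

The protective Hamiltonian is

$$
H_{prot}=-\lambda\,\Pi(\varphi),\qquad
\Pi(\varphi)=\tfrac12\big(|u\rangle\langle u|+|v\rangle\langle v|+e^{i\varphi}|u\rangle\langle v|+e^{-i\varphi}|v\rangle\langle u|\big). \tag{14}
$$

For real $\varphi$, $\Pi(\varphi)$ projects on $|\chi_\varphi\rangle=(e^{i\varphi}|u\rangle+|v\rangle)/\sqrt2$. By (13), $\Pi(-i\eta)=W$.

The rotor has no free Hamiltonian, so $\varphi$ is conserved. Its angular momentum states $|M{=}k\rangle$ have wave functions $e^{ik\varphi}/\sqrt{2\pi}$. We pre-select $|M{=}0\rangle$ and post-select

$$
{\cal N}\sum_{k\le m}e^{k\eta}\langle M{=}k|,\qquad {\cal N}^2=(1-e^{-2\eta})\,e^{-2m\eta}, \tag{15}
$$

where $m\ge1$ is an integer. Let $f(\varphi)=\sum_k f_ke^{ik\varphi}$ be the amplitude from $|\Psi_1\rangle$ to $\langle\Psi_2|$ at a fixed angle, with $V$ and $B$ included. It is entire in $\varphi$, by the Dyson series. Hence

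$$
F_{B,t}[V]={\cal N}\sum_{k\le m}f_ke^{k\eta}
={\cal N}\Big[f(-i\eta)-\sum_{k>m}f_ke^{k\eta}\Big]. \tag{16}
$$

For $V=0$ and $B=1$, $f$ contains only the harmonics $k=0,\pm1$. Thus $F[0]={\cal N}e^{i\lambda T}\langle\Psi_2|\Psi_1\rangle$ exactly, and

$$
p=|\langle\Psi_2|\Psi_1\rangle|^2\,(1-e^{-2\eta})\,e^{-2m\eta}. \tag{17}
$$

The essential point is that the last sum in (16) can be bounded independently of $\lambda$. We need three elementary facts, in which ${\rm Im}\,Z=(Z-Z^\dagger)/2i$.

(a) Let $Z(\varphi)=Z_0+Z_1\cos\varphi+Z_2\sin\varphi$ have Hermitian coefficients, and norm at most $h$ for real $\varphi$. For real $\theta$ and $\alpha\ge0$,

$$
{\rm Im}\,Z(\theta-i\alpha)=\tfrac12\big[Z(\theta-\tfrac\pi2)-Z(\theta+\tfrac\pi2)\big]\sinh\alpha ,
$$

which has norm at most $h\sinh\alpha$.

(b) Under a Hamiltonian $H(t)+Z(t)$ with $H$ Hermitian, $d\|\psi\|^2/dt=2\langle\psi|{\rm Im}\,Z|\psi\rangle$. The logarithm of the norm of the evolution operator is therefore at most the time integral of the largest eigenvalue of ${\rm Im}\,Z$, whatever $H$ is.

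(c) If $f$ is entire and $2\pi$-periodic, shifting the contour gives $|f_k|\le e^{-k\alpha}\max_\theta|f(\theta-i\alpha)|$.

Put $R=\exp(i\varphi|u\rangle\langle u|)$, so that $\Pi(\varphi)=R\,\Pi(0)R^{-1}$. The evolutions before and after $t$ both have the form $R\tilde UR^{-1}$, with $\tilde U$ generated by $-\lambda\Pi(0)+R^{-1}VR$. The first term is Hermitian. The second has the form (a), with $h=\|V(t)\|$. At $\varphi=\theta-i\alpha$ we have $\|R\|=e^\alpha$ and $\|R^{-1}\|=1$. Facts (a) and (b) give

$$
|f(\theta-i\alpha)|\le\|B\|\,e^{2\alpha+L\sinh\alpha}. \tag{18}
$$

Apply (c) with any $\alpha>\eta$ and sum the geometric series. The last sum in (16) then contributes at most $\delta\|B\|$ to the left side of (4), where

$$
\delta=\frac{e^{2\eta}\cosh\eta}{1-e^{-(\alpha-\eta)}}\ \exp\big[L\sinh\alpha-(m-1)(\alpha-\eta)\big]. \tag{19}
$$

It remains to evaluate $f(-i\eta)$, the amplitude for the Hamiltonian $-\lambda W+V(t)$. Let $W_\perp=1-W$. Since $W^2=W$, the operator $e^{i\lambda tW}=W_\perp+e^{i\lambda t}W$ is bounded uniformly in $\lambda$. In the interaction picture the generator is $\bar V+Y$, where

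$$
\bar V=WVW+W_\perp VW_\perp,\qquad Y=e^{-i\lambda t}\,WVW_\perp+e^{i\lambda t}\,W_\perp VW .
$$

Integration by parts, with the bounds on $V$ and $\dot V$, shows that the integral of $Y$ over any subinterval is $O(1/\lambda)$. The evolutions $U$ and $\bar U$ generated by $\bar V+Y$ and $\bar V$ differ by

$$
-i\int_{t_1}^{t_2}\bar U(t_2,t)\,Y(t)\,U(t,t_1)\,dt .
$$

A second integration by parts shows that this is also $O(1/\lambda)$, because $U$, $\bar U$ and their derivatives are bounded independently of $\lambda$. Finally, $|\Psi_1\rangle$ and $\langle\Psi_2|$ are right and left eigenvectors of $W$ with eigenvalue 1, and of $\bar V(t)$ with eigenvalue $V_w(t)$. Therefore

$$
f(-i\eta)=e^{i\lambda T}\langle\Psi_2|\Psi_1\rangle\big[B_we^{-iX_w}+O(\|B\|/\lambda)\big], \tag{20}
$$

uniformly in $t$ and in the allowed $V$. We take $\lambda$ large enough that this error is below $\epsilon\|B\|/2$. By (17) and (19), doing so costs no probability.

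Now set $\alpha=\beta$. For $m\ge\nu+1$, Eqs. (7), (9) and (19) give

$$
\delta\le\epsilon\ \frac{e^{2\eta}\cosh\eta}{1-e^{-s}}\ e^{-s(m-1-\nu)} .
$$

Thus $\delta\le\epsilon/2$, and (4) holds, for

$$
m=\Big\lceil\nu+1+\frac1s\ln\frac{2e^{2\eta}\cosh\eta}{1-e^{-s}}\Big\rceil. \tag{21}
$$

Together with (17), this proves the upper bound in (8).

For the spin example with $L=1$ and $\epsilon=10^{-3}$, Eq. (5) requires $n\ge500$, so the large spin has $p<10^{-150}$. For the rotor, $m=11$ and $\alpha=3$ give $\delta<2\times10^{-4}$ and $p>10^{-9}$.

One may also ask for a small relative error at each value of the momenta separately. Fact (a), applied to ${\rm Tr}[\Pi(\varphi)X]$, gives $|{\rm Im}\,X_w|\le L\sinh\eta$. It is therefore enough to replace $\epsilon$ by $\epsilon e^{-L\sinh\eta}$, and $\ln(1/p)$ still grows only linearly with $L$.

## OPTIMALITY OF THE ROTOR

Since $|F|\le1$ and $|e^{-iX_w}|$ can reach $e^{L\sinh\eta}$, some exponential cost is unavoidable. That argument gives neither the coefficient in (10) nor any growth with the accuracy. To obtain these we measure two noncommuting observables together.

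Take any device obeying (4), and apply the constant interaction

$$
V=\frac LT\big(e^{i\theta}|v\rangle\langle u|+e^{-i\theta}|u\rangle\langle v|\big). \tag{22}
$$

It describes two pointers whose momenta lie on a circle of radius $L$. Write $F(\theta)$ for its amplitude and $F_k$ for the Fourier coefficients of $F(\theta)$. Facts (a) and (b) give $|F(\theta-i\alpha)|\le e^{L\sinh\alpha}$ for every device. For an integer $k>L$, fact (c) with $\cosh\alpha=k/L$ gives

$$
|F_k|\le\Omega_k(L),\qquad \Omega_k(x)=\exp\Big[\sqrt{k^2-x^2}-k\,{\rm arccosh}\frac kx\Big]. \tag{23}
$$

Note that $\Omega_k(L)=e^{-k\eta-\Lambda(k)}$.

On the other hand, $X_w=L\cos(\theta-i\eta)$. The Jacobi–Anger expansion$^{17}$ of the ideal amplitude is

$$
e^{-iX_w}=\sum_k(-i)^kJ_k(L)\,e^{k\eta}e^{ik\theta}.
$$

Taking the $k$th Fourier coefficient in (4), with $B=1$, we obtain

$$
J_k(L)\,e^{k\eta}\le\epsilon+\Omega_k(L)/\sqrt p . \tag{24}
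$$

The function $\Omega_k$ is Kapteyn's upper bound$^{17}$ for $J_k$. We need the fact that it is nearly attained:

$$
J_k(x)\ge\frac{\Omega_k(x)}{e\sqrt k},\qquad 0<x<k,\quad k=1,2,\dots \tag{25}
$$

For completeness we prove this. The function $J_k$ is positive on $(0,k)$.$^{17}$ By Bessel's equation, $y=xJ_k'/J_k$ satisfies $xy'=k^2-x^2-y^2$. Near zero, $y=k-x^2/(2k+2)+O(x^4)$ exceeds $\sqrt{k^2-x^2}$. At a first point of equality in $(0,k)$ we would have $y'=0$. The difference $y-\sqrt{k^2-x^2}$ would then reach zero from above with a positive derivative, which is impossible.

Hence $y>\sqrt{k^2-x^2}=x\Omega_k'/\Omega_k$, and $J_k/\Omega_k$ is increasing. Its limit at $x=0$ is $k^ke^{-k}/k!\ge1/(e\sqrt k)$. This proves (25).

Combining (24) and (25), we find

$$
\frac1{e\sqrt k}\le\epsilon\,e^{\Lambda(k)}+\frac{e^{-k\eta}}{\sqrt p}. \tag{26}
$$

By (9), $\Lambda'\ge s/2$ on the interval from $L\cosh(\beta-s/2)$ to $\nu$. The left end of this interval exceeds $L$. It is at most $\nu e^{-s^2/2}$, because $\tanh\ge s$ on $[\beta-s/2,\beta]$. Hence, once $\nu$ exceeds a constant depending only on $\eta$, the interval contains the integer

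$$
k=\Big\lfloor\nu-\frac2s\ln(2e\sqrt\nu)\Big\rfloor .
$$

For this $k$ we have $\epsilon e^{\Lambda(k)}\le e^{-s(\nu-k)/2}\le1/(2e\sqrt\nu)$, and (26) yields

$$
p\le4e^2\nu\,e^{-2k\eta}. \tag{27}
$$

This is the lower bound in (8). For the remaining, bounded values of $\nu$ the bound follows from $p\le1$ after enlarging $C$. The proof of (8) is complete.

## PROTECTION OF A GENERALIZED TWO-STATE VECTOR

Let $W=\sum_jw_j|\psi_j\rangle\langle\psi_j'|$ be a singular value decomposition, so that $\sum_jw_j=\cosh\eta$. Consider a *pair* consisting of a copy of $S$ and an ancilla, both belonging to the device. The two normalized states

$$
\sum_j\sqrt{\frac{w_j}{\cosh\eta}}\ |\psi_j\rangle|j\rangle,\qquad
\sum_j\sqrt{\frac{w_j}{\cosh\eta}}\ |\psi'_j\rangle|j\rangle \tag{28}
$$

have overlap $1/\cosh\eta$. Build $|\chi_\varphi\rangle$ and $\Pi(\varphi)$ from them as in (13) and (14), and let $\rho(\varphi)$ be the trace of $\Pi(\varphi)$ over the ancilla. Then $\rho(\varphi)$ is a density matrix for real $\varphi$, and $\rho(-i\eta)=W$.

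At each real angle we use the familiar fact$^6$ that a pointer coupled weakly to many identically prepared systems in turn moves by the expectation value. The device consists of the rotor and $K$ pairs. The rotor is selected as before. Conditionally on its angle, every pair is prepared in $|\chi_\varphi\rangle$ and post-selected in $\langle\chi_\varphi|$.

Divide the time $T$ into $K$ equal intervals. At the start of the $j$th interval, exchange the states of $S$ and the $j$th copy. At its end, exchange them back. No operation involves $E$.

The evolution $U_j$ generated by $V$ in the $j$th interval then acts, in effect, on the $j$th copy. At a fixed real angle the amplitude is

$$
f^{(K)}(\varphi)=\langle\Psi_2|\Psi_1\rangle\prod_{j=1}^K{\rm Tr}\,[\rho(\varphi)U_j], \tag{29}
$$

with $B$ inserted in the factor containing $t$. That factor is ${\rm Tr}(\rho B)+O(\|B\|/K)$. Each other factor is $\exp[-i\,{\rm Tr}(\rho X_j)+O(K^{-2})]$, where $X_j$ is the integral of $V$ over the interval. Hence, uniformly in real $\varphi$, in $t$ and in $V$, $f^{(K)}$ differs by $O(\|B\|/K)$ from

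$$
f(\varphi)=\langle\Psi_2|\Psi_1\rangle\ {\rm Tr}[\rho(\varphi)B]\ e^{-i\,{\rm Tr}[\rho(\varphi)X]} . \tag{30}
$$

The rotor states are normalized, so replacing $f^{(K)}$ by $f$ changes $F_{B,t}$ by $O(\|B\|/K)$. Also $F[0]={\cal N}\langle\Psi_2|\Psi_1\rangle$ for every $K$. With $m$ given by (21), we choose $K$ so that this replacement contributes less than $\epsilon\|B\|/2$ to (4).

At $\varphi=-i\eta$, the function (30) equals $\langle\Psi_2|\Psi_1\rangle B_we^{-iX_w}$ exactly. At $\varphi=\theta-i\alpha$ we have $\|\rho\|_1\le\|\Pi\|_1\le e^\alpha$, and fact (a) gives $|{\rm Im}\,{\rm Tr}(\rho X)|\le L\sinh\alpha$. Thus $f/\langle\Psi_2|\Psi_1\rangle$ obeys (18), and the last sum in (16) again contributes at most $\delta\|B\|\le\epsilon\|B\|/2$. The device therefore protects $W$, with the probability (17). If $\eta=0$, the states (28) coincide and the same procedure works without a rotor.

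This protection is local. If $S$ has distant parts, an exchange of $S$ with its copy is a product of exchanges of the separate parts. The device can be prepared before its parts are distributed, and tested after they are collected. The procedure applies to ordinary two-state vectors as well, so local interactions attain the exponent in (8).

During the protection, the correlation of $S$ with $E$ is stored in the device, and it is returned at time $T$. One might hope to keep it in place throughout. We now show that no device acting on $S$ alone can do so.

Let $A$ and $G$ be observables of $S$ and $E$, of norm at most one. Take $V=xA/T$ with $0\le x\le L$, and suppose that (4) holds also for $B=G$ and $B=AG$, with weak values taken in the two-state vector of the composite system. Since $G$ commutes with the whole evolution, $F_{G,t}=F_G$ does not depend on $t$, and

$$
\frac{dF_G}{dx}=-\frac iT\int_0^TF_{AG,t}\,dt .
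$$

The function $F_G/F[0]-G_we^{-ixA_w}$ has modulus at most $\epsilon$. By the last equation, its derivative is within $\epsilon$ of $-i[(AG)_w-A_wG_w]e^{-ixA_w}$. Integrating from $0$ to $x$ gives

$$
\big|(AG)_w-A_wG_w\big|\ \Big|\int_0^xe^{-ix'A_w}dx'\Big|\le(2+x)\,\epsilon . \tag{31}
$$

The integral is nonzero for small $x>0$. If $W$ has rank at least two, the first factor is nonzero for some $A$ and $G$. Otherwise the rank-one operator $|\Psi_1\rangle\langle\Psi_2|$ would be a tensor product with the factor $W$. So $\epsilon$ cannot be made arbitrarily small, however small a probability we accept.

## OPTIMALITY FOR A GENERALIZED TWO-STATE VECTOR

To finish the proof of (11) we need a lower bound on $\ln(1/p)$. The interaction (22) is no longer available, since it would involve $E$. We use commuting observables of $S$ instead. In this section $L$ is fixed, and the constants $c,C>0$, which may change from line to line, depend only on $W$ and $L$.

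Choose a unitary $U$ with ${\rm Tr}(UW)=\|W\|_1$. Let $A_1,\dots,A_d$ project on the vectors of an orthonormal eigenbasis of $U$, and put $z_j=(A_j)_w$. Then

$$
\sum_jz_j=1,\qquad\sum_j|z_j|=\cosh\eta . \tag{32}
$$

Indeed, the second sum is at least $|{\rm Tr}(UW)|$. It is at most $\|W\|_1$ because it equals ${\rm Tr}(U'W)$ for another unitary $U'$.

Let $\Sigma$ be the simplex of probability vectors in ${\bf R}^d$. We need polynomials that are small on $\Sigma$ and large at $z$. The best possible growth rate, ${\rm arccosh}\sum_j|z_j|$, is known from the work of Lundin and Baran.$^{18}$ We obtain explicit polynomials by the standard passage from the simplex to the sphere.

Write $\sqrt{z_j}=x_j+iy_j$, with any choice of roots. By (32), the real vectors $x$ and $y$ are orthogonal, with lengths $\cosh(\eta/2)$ and $\sinh(\eta/2)$. Put $b=x/|x|-iy/|y|$ and

$$
q_k(\zeta)=2^{-d}\sum_{\pm}\big(\pm b_1\sqrt{\zeta_1}\pm\dots\pm b_d\sqrt{\zeta_d}\,\big)^{2k}. \tag{33}
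$$

The sum over all signs removes the odd powers of the roots. So $q_k$ is a homogeneous polynomial of degree $k$, and the moduli of its coefficients add up to at most $(2d)^k$. It has two further properties.

(i) *For every $\gamma>0$ there is a complex neighborhood of $\Sigma$ on which $|q_k|\le e^{\gamma k}$ for all $k$.* On $\Sigma$ the signed roots form a real unit vector. The real and imaginary parts of $b$ are orthonormal, so each bracket in (33) has modulus at most one there. The claim follows by continuity and compactness.

(ii) *Among any $2^d$ consecutive values of $k$, one has $|q_k(z)|\ge c\,e^{k\eta}$.* We can write $q_k(z)=\sum_rc_r\tau_r^k$, with $c_r>0$ and at most $2^d$ distinct numbers $\tau_r$. One of them is $\tau_1=(|x|+|y|)^2=e^\eta$. Apply to this sequence the product, over $r\ne1$, of the operations $q_k\mapsto(q_{k+1}-\tau_rq_k)/(\tau_1-\tau_r)$. This expresses $c_1e^{k\eta}$ as a fixed linear combination of $q_k(z),\dots,q_{k+2^d-1}(z)$, and the claim follows.

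Now take any device obeying (4). Let $F(P)$ be its amplitude for $V=\sum_jP_jA_j/T$, and put

$$
D(P)=F(P)/F(0)-e^{-iz\cdot P}.
$$

Then $|D|\le\epsilon$ on the real cube $|P_j|\le L$, and

$$
q_k(z)=\frac{q_k(i\partial)F(0)}{F(0)}-q_k(i\partial)D(0). \tag{34}
$$

We bound the two terms in turn, for a fixed small $\gamma>0$.

By fact (b), the entire function $F$ satisfies

$$
|F(P)|\le\exp\big(\max_j{\rm Im}\,P_j\big)=\exp\big(\max_{\zeta\in\Sigma}\zeta\cdot{\rm Im}\,P\big).
$$

By the Paley–Wiener–Schwartz theorem,$^{19}$ an entire function with this bound is the Fourier transform, $F(P)=\langle\mu,e^{-i\zeta\cdot P}\rangle$, of a distribution $\mu$ supported in $\Sigma$. Choose a smooth function $\omega$ on ${\bf R}^d$, equal to one near $\Sigma$ and compactly supported within the neighborhood in (i). Then $q_k(i\partial)F(0)=\langle\mu,\omega q_k\rangle$.

Since $|F|\le1$ for real $P$, the modulus of this number is at most $(2\pi)^{-d}$ times the $L^1$ norm of the Fourier transform of $\omega q_k$. That norm is controlled by the derivatives of $\omega q_k$ up to order $d+1$. Property (i) and Cauchy's estimates therefore give

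$$
|q_k(i\partial)F(0)|\le C_\gamma e^{\gamma k}, \tag{35}
$$

with $C_\gamma$ independent of the device.

For the second term, let $\ell$ be the largest integer with $\ell!\le1/\epsilon$. Then $\ell\sim\ln(1/\epsilon)/\ln\ln(1/\epsilon)$. We may assume $|F(0)|\ge e^{-\ell\eta}$, since otherwise $\ln(1/p)\ge2\eta\ell$ already.

For $P$ in the cube and real $\tau$, the Dyson series gives $|d^\ell F(\tau P)/d\tau^\ell|\le L^\ell$. Hence $|d^\ell D(\tau P)/d\tau^\ell|\le C^\ell$ for $0\le\tau\le1$. By Taylor's theorem, the Taylor polynomial of $D$ of degree $\ell-1$ is bounded on the cube by $\epsilon+C^\ell/\ell!$. As $\epsilon\le1/\ell!$, this is at most $C^\ell/\ell!$ with a larger $C$.

The coefficients of this polynomial obey a bound of the same form. To see this, expand it in products of Chebyshev polynomials of the variables $P_j/L$. There are at most $\ell^d$ terms, each with a coefficient at most $2^d$ times the maximum on the cube. The coefficients of the Chebyshev polynomial of degree $r$ have moduli adding up to at most $3^r$. Consequently, for $k<\ell$,

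$$
|q_k(i\partial)D(0)|\le C^\ell\,\frac{k!}{\ell!}\le\frac{C^\ell}{(\ell-k)!}. \tag{36}
$$

Use (ii) to choose $k$ with $(1-\gamma)\ell-2^d<k\le(1-\gamma)\ell$. For small $\epsilon$ the right side of (36) is less than one, and (34) gives

$$
c\,e^{k\eta}\le1+C_\gamma e^{\gamma k}/\sqrt p .
$$

Thus $\ln(1/p)\ge2(\eta-\gamma)(1-\gamma)\ell-O(1)$, uniformly over all devices. Letting $\epsilon\to0$ and then $\gamma\to0$ matches the upper bound of the preceding section. This proves (11) for every generalized two-state vector.

## CONCLUSIONS

We can now answer the questions of the Introduction. The largest probability with which an ordinary two-state vector can be protected is $e^{-2\eta\nu}$, up to a factor polynomial in $\nu$. It is attained by a post-selected superposition of usual protective measurements, labelled by one angle, and local interactions suffice. The probability must fall exponentially with the strength of the measurement. The much larger cost (6), however, is a feature of the large spin and can be avoided.

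The conjecture of Ref. 3 has two readings. If it concerns the generalized two-state vector of the system itself, as tested by (4), it is false. Every such vector can be protected, and at high accuracy it costs the same as an ordinary one with the same trace norm. If the correlations with the external system must also be kept during the measurement, the conjecture is true, by (31).

Some limitations remain. For generalized two-state vectors we have proved optimality only for $\epsilon\to0$ at fixed $L$. We have not tried to minimize the coupling $\lambda$ or the number of exchanges $K$. As in Ref. 3, the device is built with knowledge of $W$, and in the exchange procedure the readings are fixed by the device alone. Our results therefore do not answer the objection$^{20}$ that a protective measurement reveals the protection rather than the state.
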